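\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Psh}{\widehat{\mathbb{D}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Cati}{\mathrm{Cat}_\infty}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Syn}{Syn}
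\DeclareMathOperator{\Lang}{Lang}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Lps}{\Lambda_{\mathrm{ps}}^{\times,\to}}
\newcommand{\LV}{\Lambda_{\V}^{\times,\to}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\title{A type theory for cartesian closed higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Keywords:} simply-typed lambda calculus, internal languages, $(\infty,n)$-categories, cartesian closed bicategories, rigidification

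\begin{abstract}
We show that the simply-typed lambda calculus, once its constants are allowed to be higher cells, is an internal language for cartesian closed weak higher categories of every dimension. For all $1\le n\le m\le\infty$, the syntactic model of a theory given by generators is free among all cartesian closed $(m,n)$-categories. Moreover, the category of theories, localised at its equivalences, is the $\infty$-category of cartesian closed $(m,n)$-categories. Substitution and the $\beta\eta$-laws stay strict throughout. This extends the freeness theorem of Fiore and Saville, which concerns bicategories and rewrites between constants, to a full Curry--Howard--Lambek correspondence. Already for bicategories it gives a universal property for arbitrary presentations, and an equivalence between the homotopy theories of strict and weak cartesian closed structure.
\end{abstract}

\section{Introduction}

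Lambek's theorem on the simply-typed lambda calculus (STLC) has two halves~\cite{LS}. The first is \emph{freeness}: the terms over a signature form the free cartesian closed category on it. The second is a \emph{correspondence}: theories and cartesian closed categories are equivalent notions, and so are their morphisms.

Many cartesian closed structures have higher cells, and their products and exponentials are universal only up to equivalence. The bicategory of generalised species~\cite{FGHW} is one example, and the $(\infty,n)$-category of $(\infty,n-1)$-categories is another. For dimension two, Fiore and Saville~\cite{FS19} introduced a type theory $\Lps$ with explicit substitutions and explicit $\beta\eta$-rewrites. Their main theorem says that an interpretation of a 2-graph in a 2-category with strict products and pseudo-exponentials extends uniquely to a strict cartesian closed pseudofunctor out of the syntactic model.

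That theorem restricts the target. It also restricts the signature, since generating rewrites run between constants and satisfy no equations. It addresses only the first half of Lambek's theorem, and only dimension two. For higher dimensions its authors conjecture that a calculus would have one transposition correspondence for each dimension of cell.

Here we prove both halves of Lambek's theorem for all targets, all presentations and all dimensions.

\subsection{Higher-dimensional lambda calculi and coherence}

Lambda calculi whose rewrites are 2-cells go back to Seely~\cite{Seely} and Hilken~\cite{Hilken}. Hirschowitz~\cite{Hir} allows generating rewrites between arbitrary terms, and obtains free cartesian closed 2-categories with respect to strict targets and strict functors.

For weak targets, the strongest results we know are in Saville's thesis~\cite{Sav} and in~\cite{FS20}. The syntactic model of $\Lps$ on a 2-graph is free up to equivalence among all cartesian closed bicategories. The free cartesian closed bicategory on a set has at most one 2-cell between parallel 1-cells. A Yoneda argument, adapted from Power~\cite{Power} at Joyal's suggestion, replaces any single cartesian closed bicategory by a strict one. Uemura~\cite{Uem} has since proved $\infty$-categorical coherence theorems for dependent type theory by normalisation. These results do not treat weak models of general presentations, or non-invertible cells above dimension two. Nor do they compare the category of all theories with that of all models.

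We follow Kapulkin and Lumsdaine~\cite{KL} in stating such a comparison as an equivalence of homotopy theories. The outline of our proof, which first fixes the objects and then lets them vary, is that of the rectification theorems for enriched categories~\cite{BR,Hau}.

\subsection{The type theory $\LV$}

We work with categories enriched in a base $\V$, such as the $(m-1,n-1)$-categories (Section~\ref{sec:cats}). The type theory $\LV$ has one copy of STLC for each shape of cell, and a rule for composing cells. We prove the following.
\begin{enumerate}
\item \emph{Freeness} (Theorem~\ref{thm:free}). The syntactic model of a signature is free among all cartesian closed $\V$-categories. Adjoining cells with arbitrary boundaries to an arbitrary theory is also a free operation.
\item \emph{Composition} (Theorem~\ref{thm:comp}). The composition rule leaves the syntactic model unchanged up to equivalence, and makes every cell of it definable by a term.
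\item \emph{Correspondence} (Theorem~\ref{thm:main}). Inverting the equivalences between theories yields the $\infty$-category of cartesian closed $\V$-categories.
\end{enumerate}
Section~\ref{sec:bicat} spells out the case of bicategories. It also shows that equality of 2-cells is decidable for finite signatures of the kind used in~\cite{FS19}, and undecidable once rewrites between compound terms are allowed.

The central step is Proposition~\ref{prop:pt}. It implies that a cartesian closed $\V$-category with chosen generating objects is the same thing as a product-preserving functor from the \emph{ordinary} category of lambda terms to $\V$. All associators, $\beta\eta$-cells and higher coherences are absorbed into the weakness of this one functor, which can then be made strict.

Unlike $\Lps$, our calculus has no names for structural isomorphisms, so uniqueness always means uniqueness up to a contractible space of choices. Higher categories are understood in the enriched sense of~\cite{GH}. We do not compare these with algebraic definitions above dimension two.

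\section{Cartesian closed higher categories}\label{sec:cats}

We use the language of $\infty$-categories~\cite{HTT}, of which ordinary categories are a special case.

\begin{notation}
We write $\Spc$ for spaces and $\Ob\cC$ for the space of objects of $\cC$. A \emph{CC-functor} is a functor between cartesian closed $\infty$-categories that preserves finite products and exponentials. The small cartesian closed $\infty$-categories and the CC-functors form a subcategory $\CC$ of $\Cati$. A functor is a \emph{localisation} if it is universal among functors that invert the arrows it inverts.
\end{notation}

Finite limits in $\CC$ exist and are computed in $\Cati$, with componentwise products and exponentials. We shall often use that if $G$ and $HG$ are CC-functors and $G$ is essentially surjective, then $H$ is a CC-functor.

\begin{defn}
A \emph{base} consists of a small ordinary category $\A$ with a terminal object $\top$, and an accessible reflective subcategory $\V$ of $\cP=\Fun(\A^{\op},\Spc)$ whose reflection $L$ preserves finite products. The last condition says equivalently that $\V$ is an exponential ideal.
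\end{defn}

\begin{exmp}
The $\infty$-category $\cP$ is itself a base. For finite $n$ and $0\le n\le m\le\infty$, Rezk~\cite{Rezk10} shows that the $(m,n)$-categories form a base with $\A=\Theta_n$. These have cells up to dimension $m$, invertible above dimension $n$.

For $m=n=\infty$, take $\A=\bigcup_n\Theta_n$ and let $\V$ consist of the presheaves whose restriction to each $\Theta_n$ is an $(\infty,n)$-category. It suffices to ask this for large $n$. The inclusion of $\Theta_n$ has a left adjoint, truncation, so left Kan extension along it preserves products. Hence restriction to $\Theta_n$ commutes with $(-)^\theta$ for $\theta\in\Theta_n$, and $\V$ is an exponential ideal.
\end{exmp}

We fix a base until Section~\ref{sec:bicat}.

\begin{defn}\label{def:vcat}
A \emph{$\V$-category} is a functor $\cC:\A^{\op}\to\Cati$ such that
\begin{enumerate}
\item each functor $\cC_\top\to\cC_a$ is essentially surjective, and
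\item for all $X,Y$ in $\Ob\cC:=\Ob\cC_\top$, the presheaf $\cC(X,Y):a\mapsto\cC_a(X,Y)$ lies in $\V$.
\end{enumerate}
It is \emph{cartesian closed} if it factors through $\CC$. The cartesian closed $\V$-categories form a full subcategory $\CC_\V$ of $\Fun(\A^{\op},\CC)$, whose arrows we again call CC-functors.
\end{defn}

Being cartesian closed thus means having objects $1$, $A\times B$ and $B^A$ whose projections and evaluation maps induce equivalences in $\V$
\[
\cC(X,1)\simeq 1,\qquad \cC(X,A\times B)\simeq\cC(X,A)\times\cC(X,B),\qquad \cC(X,B^A)\simeq\cC(X\times A,B).
\]
The next result connects Definition~\ref{def:vcat} with the usual notion of enrichment.

\begin{fact}[\cite{AF}]\label{fact:flag}
For a space $O$, the essentially surjective functors $O\to\cC$ form an $\infty$-category equivalent to that of Segal spaces with space of objects $O$. The equivalence respects hom-spaces.
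\end{fact}

\begin{remark}
Products in $\cP$ are pointwise. So a $\cP$-enriched $\infty$-category in the sense of~\cite{GH}, with space of objects $O$, is an $\A^{\op}$-diagram of Segal spaces on $O$. By Fact~\ref{fact:flag} this is a diagram of essentially surjective functors $O\to\cC_a$. Completeness says that $O\simeq\Ob\cC_\top$, which gives Definition~\ref{def:vcat}. In particular, for $1\le n\le m\le\infty$, the $(m,n)$-categories are the $\V$-categories for the base of $(m-1,n-1)$-categories (see~\cite[\S6]{GH} and, for $n=\infty$, \cite{Gold}).
\end{remark}

\begin{exmp}\label{ex:bicat}
Let $\A=\Delta$ and let $\V$ consist of the ordinary categories. Then $\V$-categories are bicategories~\cite{Hau,Lack}. The $\infty$-category $\CC_\V$ consists of the cartesian closed bicategories and cartesian closed pseudofunctors of~\cite{FS19}, together with pseudonatural equivalences and invertible modifications.
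\end{exmp}

\section{Signatures for higher-dimensional type theories}

A \emph{shape} is an object $d=(a,[k])$ of $\mathbb D=\A\times\Delta$. One may think of $a$ as a pasting diagram of directed cells, and of $[k]$ as a $k$-simplex of equivalences between such diagrams. Let $\Psh$ be the category of presheaves of \emph{sets} on $\mathbb D$. Define
\[
|{-}|:\Psh\to\cP,\quad |X|(a)=\colim_{[k]\in\Delta^{\op}}X(a,[k]),\qquad\text{and}\qquad \gamma=L|{-}|:\Psh\to\V,
\]
where the colimit is taken in $\Spc$. Both functors preserve finite products, coproducts and filtered colimits.

\begin{defn}
The \emph{types} over a set $S$ are given by the grammar $A,B::=X\in S\mid 1\mid A\times B\mid B^A$. A \emph{signature} $\Sigma$ over $S$ assigns a presheaf $\Sigma_A\in\Psh$ of \emph{constants} to each type $A$.
\end{defn}

\begin{exmp}\label{ex:graph}
A 2-multigraph $\mathcal G$ in the sense of~\cite{FS19} consists of graphs $\mathcal G(A_1,\dots,A_r;B)$ of constants and rewrites. It is a signature for the base of Example~\ref{ex:bicat}: regard each graph as a one-dimensional presheaf on $\A=\Delta$, placed at the type $B^{A_1\times\dots\times A_r}$.
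\end{exmp}

Let $\F_S$ be the ordinary cartesian closed category whose objects are the types over $S$ and whose arrows are the STLC terms $x:A\vdash t:B$ modulo $\beta\eta$. For a set $C$ of typed constants, define $\F_S[C]$ likewise. Classically, an interpretation of $S$ and $C$ in an ordinary cartesian closed category extends to a CC-functor on $\F_S[C]$, uniquely up to isomorphism~\cite{LS}.

\begin{defn}
An \emph{algebra} in an $\infty$-category $\mathcal X$ with finite products is a functor $\F_S\to\mathcal X$ that preserves finite products. Algebras form an $\infty$-category $\Alg_S(\mathcal X)$. We write $y_A$ for the algebra $\F_S(A,-)$.
\end{defn}

A closed term in constants of types $A_1,\dots,A_r$ is the same thing as an arrow of $\F_S$ out of $A_1\times\dots\times A_r$. Hence the closed terms over $C$ form the free algebra $\Fr C$ in $\Set$, and $\Fr\{c:A\}=y_A$. Applying $\Fr$ at each shape gives the free algebra $\Fr\Sigma\in\Alg_S(\Psh)$ on a signature.

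\begin{fact}[{\cite[5.5.8.10--5.5.8.15]{HTT}}]\label{fact:sifted}
The $\infty$-category $\Alg_S(\Spc)$ is presentable, and its sifted colimits are pointwise. It is freely generated under sifted colimits by the algebras $y_A$. The algebra $y_1$ is initial and $y_A\sqcup y_B\simeq y_{A\times B}$.
\end{fact}

\section{Cartesian closed structure up to homotopy}

This section reduces weak cartesian closed structure to algebras. We first need an $\infty$-categorical coherence theorem, Proposition~\ref{prop:coh}. It is the analogue of the results of~\cite{FS20,Uem}, and we claim no novelty for it. We prove the form we need by the Yoneda method of~\cite{Power,Sav}.

\begin{lemma}\label{lem:cover}
For every $\cC\in\CC$ there are an ordinary, possibly large, cartesian closed category $\mathbb M$ and a CC-functor $Q:\mathbb M\to\cC$ that is essentially surjective and surjective on components of hom-spaces.
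\end{lemma}

\begin{proof}
Choose a simplicial category presenting $\cC$, and give its simplicial presheaves the injective model structure. All objects are cofibrant, and the simplicial category of fibrant objects presents $\Fun(\cC^{\op},\Spc)$~\cite[A.3.3.2, 4.2.4.4]{HTT}. Each functor $(-)\times X$ has a simplicial right adjoint. It also preserves cofibrations and weak equivalences, since both are pointwise. So the fibrant objects are closed under finite products and exponentials, and these present the products and exponentials of $\Fun(\cC^{\op},\Spc)$.

The Yoneda embedding of $\cC$ preserves finite products and exponentials. We may therefore take $\mathbb M$ to be the ordinary category of fibrant presheaves that are equivalent to representables.
\end{proof}

The next lemma is a variant of an initiality criterion of Nguyen, Raptis and Schrade~\cite{NRS}.

\begin{lemma}\label{lem:init}
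Let $\mathcal E$ have finite limits, let $U:\mathcal E\to\Spc$ preserve them, and let $x\in UE$. Suppose that
\begin{enumerate}
\item[(i)] every point of every $UE'$ is homotopic to the image of $x$ under some arrow $E\to E'$, and
\item[(ii)] every arrow $E\to E$ that fixes $x$ up to homotopy is an equivalence.
\end{enumerate}
Then $(E,x)$ corepresents $U$.
\end{lemma}

\begin{proof}
The $\infty$-category of elements of $U$ has finite limits. In it, $e=(E,x)$ maps to every object, and every endomorphism of $e$ is invertible. Given $f,g:e\to z$, let $i$ be their equaliser and choose an arrow $s$ from $e$ to the domain of $i$. Then $fis\simeq gis$ and $is$ is invertible, so $f\simeq g$. Thus $\Map(e,z)$ is connected for every $z$. Replacing $z$ by its power by a sphere shows that every map from a sphere to $\Map(e,z)$ is null-homotopic. Hence $e$ is initial.
\end{proof}

\begin{propn}\label{prop:coh}
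Let $\cC\in\CC$.
\begin{enumerate}
\item Restriction $\Map_{\CC}(\F_S,\cC)\to(\Ob\cC)^S$ is an equivalence.
\item For a CC-functor $G:\F_S\to\cC$, the space of CC-functors $\F_S[c:A]\to\cC$ extending $G$ is equivalent to $\cC(1,GA)$, by evaluation at $c$.
\end{enumerate}
\end{propn}

\begin{proof}
For (1), apply Lemma~\ref{lem:init} to $\mathcal E=\CC$ and $U\cC=(\Ob\cC)^S$. For (i), lift the given objects along $Q$, extend to a CC-functor $\F_S\to\mathbb M$, and compose with $Q$. Condition (ii) is classical uniqueness up to isomorphism.

For (2), take $\mathcal E=\CC_{\F_S/}$ and $U(G)=\cC(G1,GA)$. By (1) and its proof, $G\simeq QG'$ for a CC-functor $G':\F_S\to\mathbb M$. A given arrow $1\to GA$ lifts up to homotopy to an arrow $1\to G'A$, which extends $G'$ to $\F_S[c]$. This proves (i). For (ii), we are given a CC-endofunctor of $\F_S[c]$ and an isomorphism of it with the identity that is natural for the arrows of $\F_S$ and for $c$. These arrows generate all others by pairing and composition, so the isomorphism is natural on $\F_S[c]$.
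\end{proof}

For an ordinary cartesian closed category $\F$, let $\Gen(\F)$ be the full subcategory of $(\Cati)_{\F/}$ on the essentially surjective CC-functors $\F\to\cC$. It is also a full subcategory of $\CC_{\F/}$.

\begin{lemma}\label{lem:sifted}
The subcategory $\Gen(\F)$ is closed under sifted colimits, which are computed in $\Cati$. For all $A,B\in\F$, the functor $\cC\mapsto\cC(A,B)$ preserves them.
\end{lemma}

\begin{proof}
Essentially surjective functors out of $\F$ are closed under colimits, and sifted colimits in a coslice are computed in the ambient $\infty$-category. By Fact~\ref{fact:flag} we may compute them in Segal spaces on the set of objects of $\F$. There they are computed on hom-spaces, because the Segal conditions involve only finite products, which commute with sifted colimits of spaces.

The functor $\F\to\cC$ preserves finite products exactly when the maps $\cC(X,1)\to 1$ and $\cC(X,A\times B)\to\cC(X,A)\times\cC(X,B)$ are equivalences for all $X,A,B\in\F$. These conditions are stable under sifted colimits. When they hold, $f\mapsto\mathrm{eval}\circ\langle f\pi_1,\pi_2\rangle$ defines maps $\cC(X,B^A)\to\cC(X\times A,B)$, naturally in $\cC$. Exponentials are preserved exactly when these maps are equivalences, which is again stable under sifted colimits.
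\end{proof}

\begin{propn}\label{prop:pt}
Let $\Pt:\CC_{\F_S/}\to\Alg_S(\Spc)$ send $G:\F_S\to\cC$ to its algebra of points $\cC(1,G-)$. Then $\Pt$ restricts to an equivalence $\Gen(\F_S)\simeq\Alg_S(\Spc)$, and the inverse $\Phi$ of this equivalence is left adjoint to $\Pt$.
\end{propn}

\begin{proof}
Passing to the full essential image is a coreflection onto $\Gen(\F_S)$, and does not change $\Pt$. So it suffices to prove the first claim.

On $\Gen(\F_S)$ the functor $\Pt$ is conservative, since $\cC(GA,GB)\simeq\Pt(G)(B^A)$. It preserves sifted colimits by Lemma~\ref{lem:sifted}. Consider the algebras $M$ for which $\Map(M,\Pt-)$ is corepresented by some $\Phi M\in\Gen(\F_S)$ and the unit $M\to\Pt\Phi M$ is invertible. They are closed under sifted colimits. They include $y_A$, because Proposition~\ref{prop:coh}(2) gives $\Phi y_A=\F_S[c:A]$, whose algebra of closed terms is $y_A$. By Fact~\ref{fact:sifted} they include every algebra. A conservative functor with a fully faithful left adjoint is an equivalence.
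\end{proof}

An algebra $M\in\Alg_S(\cP)$ is an $\A^{\op}$-diagram in $\Alg_S(\Spc)$. Applying $\Phi$ pointwise gives $\Phi M\in\CC_\cP$, with hom-objects $(\Phi M)(A,B)\simeq M(B^A)$.

\begin{notation}
Let $\cD\in\CC_\cP$ and $h:S\to\Ob\cD$. We write $h\sem{-}:\F_S\to\cD_\top$ for the extension of $h$, and $\cD^h\in\Alg_S(\cP)$ for the algebra $A\mapsto\cD(1,h\sem A)$. We say that $h$ \emph{generates} $\cD$ if $h\sem{-}$ is essentially surjective.
\end{notation}

\begin{cor}\label{cor:enriched}\leavevmode
\begin{enumerate}
\item The fibre of $\Map(\Phi M,\cD)\to(\Ob\cD)^S$ over $h$ is $\Map(M,\cD^h)$, naturally in $M$.
\item The assignment $(\cD,h)\mapsto\cD^h$ is an equivalence from the $\infty$-category of pairs in which $h$ generates $\cD$ to $\Alg_S(\cP)$. Its inverse is $\Phi$.
\item The inclusion $\CC_\V\subseteq\CC_\cP$ has a left adjoint $\ell$, and $\ell\Phi M\simeq\Phi(LM)$.
\end{enumerate}
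\end{cor}

\begin{proof}
Since $\top$ is initial in $\A^{\op}$, maps from the constant diagram $\F_S$ to $\cD$ are CC-functors $\F_S\to\cD_\top$. By Proposition~\ref{prop:coh} these form the space $(\Ob\cD)^S$. So (1) and (2) are Proposition~\ref{prop:pt} applied to $\A^{\op}$-diagrams.

For (3), $LM$ is an algebra because $L$ preserves finite products, and $\Phi(LM)$ lies in $\CC_\V$. If $\cD\in\CC_\V$ then every $\cD^h$ takes values in $\V$, so $\Map(LM,\cD^h)\simeq\Map(M,\cD^h)$. By (1), $\Phi M\to\Phi(LM)$ is a reflection. By (2), every object of $\CC_\cP$ has the form $\Phi M$ for some $S$ and $M$.
\end{proof}

\section{A type theory for cartesian closed higher categories}

Fix a signature $\Sigma$. The judgements of $\LV$ have the form $\Gamma\vdash_d t:A$, read as `$t$ is a cell of shape $d$ and type $A$ in context $\Gamma$'. Figure~\ref{fig:rules} gives the basic rules, and composition is added in Section~\ref{sec:comp}. An arrow $u:d'\to d$ of $\mathbb D$ sends a term $t$ of shape $d$ to a term $t\cdot u$ of shape $d'$, by replacing each constant $c$ with $c\cdot u$. Sources, targets and identity cells are instances of this \emph{reindexing}.

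\begin{figure}[ht]
\begin{gather*}
\frac{(x:A)\in\Gamma}{\Gamma\vdash_d x:A}\qquad
\frac{c\in\Sigma_A(d)}{\Gamma\vdash_d c:A}\qquad
\frac{}{\Gamma\vdash_d\langle\rangle:1}\qquad
\frac{\Gamma\vdash_d t_1:A_1\quad\Gamma\vdash_d t_2:A_2}{\Gamma\vdash_d\langle t_1,t_2\rangle:A_1\times A_2}\\[2mm]
\frac{\Gamma\vdash_d t:A_1\times A_2}{\Gamma\vdash_d\pi_it:A_i}\qquad
\frac{\Gamma,x:A\vdash_d t:B}{\Gamma\vdash_d\lambda x.t:B^A}\qquad
\frac{\Gamma\vdash_d t:B^A\quad\Gamma\vdash_d s:A}{\Gamma\vdash_d t\,s:B}
\end{gather*}
\caption{Introduction rules for $\LV$}\label{fig:rules}
\end{figure}

\begin{defn}
A \emph{theory} $T$ over $S$ is a signature together with a set of equations between closed terms of the same type and shape. Its judgemental equality $\equiv$ is the least congruence containing the $\beta\eta$-laws and all reindexings of the equations.
\end{defn}

The closed terms modulo $\equiv$ form an algebra $M_T\in\Alg_S(\Psh)$. It is the quotient of $\Fr\Sigma$ by the algebra congruence that the equations generate, because a term with a distinguished closed subterm $s$ has the form $t[s/x]$. Every algebra $M$ arises in this way, from the signature $M$ and the equations that hold in $M$.

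We therefore identify theories with pairs $(S,M)$. A \emph{translation} $(S',M')\to(S,M)$ is a function $v:S'\to S$ together with a map $M'\to v^*M$, where $v^*$ is restriction along $\F_{S'}\to\F_S$. Theories and translations form an ordinary category $\Th$.

\begin{remark}
At each shape, pairing and $\lambda$-abstraction are bijections modulo $\equiv$. Taking the shapes to be globes gives one transposition correspondence in each dimension: three for $n=3$, and countably many for $n=\infty$. This is the pattern conjectured informally in~\cite{FS19}. The results below show that all the correspondences may be taken to be strict.
\end{remark}

\subsection{The syntactic model for $\LV$}

Let $\Str(\Psh)$ be the category of $\Psh$-enriched categories with chosen enriched finite products and exponentials, and of enriched functors that preserve the choices strictly. An object $\mathbb C$ amounts to a presheaf $d\mapsto\mathbb C_d$ of ordinary cartesian closed categories and strict, identity-on-objects CC-functors. Put
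\[
|\mathbb C|_a=\colim_{[k]\in\Delta^{\op}}\mathbb C_{(a,[k])}\in\Cati .
\]
By Lemma~\ref{lem:sifted} with $\F=\mathbb C_{(\top,[0])}$, this defines a functor $|{-}|:\Str(\Psh)\to\CC_\cP$ with $|\mathbb C|(A,B)\simeq|\mathbb C(A,B)|$.

\begin{constr}
For a theory $T$, let $\Syn T\in\Str(\Psh)$ have the types as its objects. Its arrows $A\to B$ of shape $d$ are the terms $x:A\vdash_d t:B$ modulo $\equiv$, and they compose by substitution. The \emph{syntactic model} of $T$ is $\cT(T)=\ell\,|\Syn T|\in\CC_\V$.
\end{constr}

Lemma~\ref{lem:sifted} and Corollary~\ref{cor:enriched} give natural equivalences
\begin{equation}\label{eq:syn}
|\Syn T|\simeq\Phi|M_T|,\qquad \cT(T)\simeq\Phi(\gamma M_T),\qquad \cT(T)(A,B)\simeq\gamma M_T(B^A).
\end{equation}

A signature cannot express a cell whose boundary is a compound term. The following operation adjoins such cells.

\begin{defn}
Let $K\subseteq K'$ be signatures and let $b:K\to M_T$ be a map of signatures. The \emph{cellular extension} $T'$ of $T$ along these data adds the constants $K'$ and the equations $c\equiv b(c)$ for $c\in K$. Thus $M_{T'}$ is the pushout $M_T\sqcup_{\Fr K}\Fr K'$.
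\end{defn}

The next lemma needs no hypothesis on $T$. Its proof combines Lambek's functional completeness with the idea behind Rezk's properness criterion for simplicial algebras~\cite{Rezk02}.

\begin{lemma}\label{lem:pushout}
The functor $|{-}|:\Alg_S(\Psh)\to\Alg_S(\cP)$ sends $\Fr\Sigma$ to the free algebra on $|\Sigma|$. It preserves filtered colimits and the pushouts that define cellular extensions.
\end{lemma}

\begin{proof}
Filtered colimits are pointwise on both sides. For the other claims we may fix $a\in\A$ and work in $\Alg_S(\Spc)$. There we have
\[
N\sqcup y_A\simeq N\big((-)^A\big).
\]
Indeed, both sides preserve sifted colimits in $N$, and for $N=y_B$ both are naturally $y_{B\times A}$.

It follows that if $N$ is discrete, meaning set-valued, then so is $N\sqcup y_A$. By induction and filtered colimits, the coproduct of a discrete algebra with any family of algebras $y_A$ is discrete. It therefore agrees with the coproduct in $\Alg_S(\Set)$. Taking $N=y_1$ shows that $\Fr C$ is also free in $\Alg_S(\Spc)$, for every set $C$ of constants.

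In simplicial degree $k$, write $K'_k=K_k\sqcup C_k$. The pushout of $(M_T)_k\leftarrow\Fr K_k\to\Fr K'_k$ in $\Alg_S(\Spc)$ is then $(M_T)_k\sqcup\Fr C_k$. This is discrete, so it equals $(M_{T'})_k$. Both remaining claims follow on taking the colimit over $[k]\in\Delta^{\op}$, which is computed pointwise and commutes with pushouts and with the free functor.
\end{proof}

\begin{thm}[Freeness]\label{thm:free}
Let $\cD$ be any cartesian closed $\V$-category.
\begin{enumerate}
\item For a signature $\Sigma$ over $S$, the space $\Map(\cT(\Sigma),\cD)$ of CC-functors is equivalent, by restriction, to the space of interpretations of $\Sigma$. An interpretation is a map $h:S\to\Ob\cD$ together with maps $|\Sigma_A|\to\cD(1,h\sem A)$ for all types $A$.
\item Let $T'$ be a cellular extension of a theory $T$ along $K\subseteq K'$, and let $F:\cT(T)\to\cD$ be a CC-functor. The space of extensions of $F$ to $\cT(T')$ is the product, over all types $A$, of the spaces of extensions of the induced map $|K_A|\to\cD(1,FA)$ to $|K'_A|$.
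\item If $T$ is the colimit of a non-empty chain of theories $T_i$ over $S$, then $\Map(\cT(T),\cD)\simeq\lim_i\Map(\cT(T_i),\cD)$.
\end{enumerate}
\end{thm}

\begin{proof}
For any theory $T$ over $S$, the fibre of $\Map(\cT(T),\cD)\to(\Ob\cD)^S$ over $h$ is $\Map(|M_T|,\cD^h)$, by~\eqref{eq:syn} and Corollary~\ref{cor:enriched}. Each claim now follows fibrewise from Lemma~\ref{lem:pushout}.
\end{proof}

Free models can be computed explicitly. A \emph{skeleton} of type $A$ is a closed $\eta$-long $\beta$-normal term of type $A$, over a set of constants with exactly one constant of each type.

\begin{cor}\label{cor:nf}
The free cartesian closed $\V$-category on a signature $\Sigma$ has hom-objects
\[
\cT(\Sigma)(A,B)\simeq\coprod_t\ \gamma\Sigma_{A_1}\times\dots\times\gamma\Sigma_{A_r}.
\]
Here $t$ ranges over the skeletons of type $B^A$, and $A_1,\dots,A_r$ are the types of the occurrences of constants in $t$.
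\end{cor}

\begin{proof}
Each $\beta\eta$-class contains exactly one long normal form~\cite{JG}. A normal form is a skeleton together with a constant for each occurrence. Hence $(\Fr\Sigma)(B^A)\cong\coprod_t\Sigma_{A_1}\times\dots\times\Sigma_{A_r}$ in $\Psh$. Apply $\gamma$ and~\eqref{eq:syn}.
\end{proof}

\subsection{Composition of cells in $\LV$}\label{sec:comp}

So far, composites of higher cells have been supplied by the reflection $L$. We now make them part of the syntax.

By Bousfield localisation~\cite[A.3.7.3]{HTT}, $\Psh$ has a combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the maps inverted by $\gamma$. If $X$ is fibrant, then each $X(a,-)$ is a Kan complex and $|X|\in\V$. Fix a generating set $J$ of trivial cofibrations. In the manner of the filling operations of cubical type theory~\cite{CCHM}, add for each $(K\subseteq K')\in J$ the rule
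\[
\frac{(\vdash_e t_c:A)_{e\in\mathbb D,\ c\in K(e)}\qquad t_c\cdot u\equiv t_{c\cdot u}\ \text{ for all }c,u\qquad c'\in K'(d)}{\vdash_d\mathsf{comp}_{c'}(t_\bullet):A}
\]
subject to $\mathsf{comp}_{c'}(t_\bullet)\cdot u=\mathsf{comp}_{c'\cdot u}(t_\bullet)$, and to $\mathsf{comp}_c(t_\bullet)\equiv t_c$ for $c\in K$. Open terms are composed by first abstracting their variables. When the base consists of categories, for instance, we may put in $J$ the inclusion of two consecutive edges into a triangle. The rule then gives vertical composition of rewrites.

\begin{constr}
Let $T^+$ be the cellular extension of $T$ that adjoins one copy of $K'$ for each member $K\subseteq K'$ of $J$, each type $A$ and each map $K\to M_T(A)$. Choose a regular cardinal $\kappa$ for which every such $K$ is $\kappa$-presentable. The \emph{closure} $T^\sharp$ of $T$ under the composition rule is obtained by iterating $(-)^+$ for $\kappa$ steps, taking colimits at limit stages.
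\end{constr}

\begin{thm}[Composition]\label{thm:comp}
For every theory $T$, the hom-presheaves of $\Syn T^\sharp$ are fibrant, and
\[
\cT(T)\simeq\cT(T^\sharp)\simeq|\Syn T^\sharp| .
\]
Hence every $a$-shaped cell of $\cT(T)(A,B)$ is equivalent to one denoted by a term of $T^\sharp$ of shape $(a,[0])$. Two such terms denote equivalent cells if and only if a term of shape $(a,[1])$ joins them.
\end{thm}

\begin{proof}
Every map $K\to M_{T^\sharp}(A)$ factors through an earlier stage, and so extends to $K'$. This proves fibrancy, and with it the second equivalence. The maps in $J$ are inverted by $\gamma$, and the hom-objects of any $\cD\in\CC_\V$ lie in $\V$. So for each step $T\to T^+$, the spaces of extensions in Theorem~\ref{thm:free}(2) are contractible. Together with Theorem~\ref{thm:free}(3) this gives the first equivalence. The last two claims hold because the simplicial sets of terms are Kan complexes.
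\end{proof}

\section{The Curry--Howard--Lambek correspondence}

We now let the base types vary. We use three known results. The first is the rigidification theorem of Badzioch~\cite{Bad} and Bergner~\cite{Ber}, applied to $\A^{\op}$-diagrams.

\begin{fact}[{\cite[5.5.9.1--5.5.9.3]{HTT}, \cite[1.3.4.25]{HA}}]\label{fact:rigid}
The category $\Alg_S(\Psh)$ has a model structure whose weak equivalences and fibrations are detected on the simplicial sets $M(A)(a,-)$. The functor $|{-}|:\Alg_S(\Psh)\to\Alg_S(\cP)$ is a localisation.
\end{fact}

\begin{fact}[{\cite[Proposition 2.1.4]{Hin}}]\label{fact:fib}
A map of cartesian fibrations over a common base is a localisation if it preserves cartesian arrows and is a localisation on each fibre.
\end{fact}

\begin{fact}\label{fact:lifts}
A functor $q:\mathcal X\to\mathcal Y$ is a localisation if, for every $k\ge0$ and every functor $[k]\to\mathcal Y$, the $\infty$-category of lifts to $\mathcal X$ is weakly contractible.
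\end{fact}

For ordinary categories, Fact~\ref{fact:lifts} is the Key Lemma of~\cite{Hin}. In general, let $W$ be the class of arrows inverted by $q$. The hypothesis says that $q$ identifies the Rezk nerve of $(\mathcal X,W)$, degree by degree, with the complete Segal space of $\mathcal Y$. The claim is then Mazel-Gee's theorem that the Rezk nerve presents $\mathcal X[W^{-1}]$~\cite{MG}.

\begin{constr}
Let $\Fl$ be the full subcategory of the comma $\infty$-category $(\Set\downarrow\Ob)$ on the triples $(S,\cD,h)$ in which $\cD\in\CC_\cP$ and $h:S\to\Ob\cD$ generates $\cD$. The functor $\cT$ factors as
\[
\Th\xrightarrow{\ p\ }\Fl\xrightarrow{\ q\ }\CC_\cP\xrightarrow{\ \ell\ }\CC_\V,
\]
where $p(T)$ is $|\Syn T|$ with its base types, and $q$ forgets $S$ and $h$.
\end{constr}

Call a functor \emph{surjective on arrows} if every arrow of its codomain is equivalent, in the arrow category, to the image of an arrow.

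\begin{lemma}\label{lem:p}
The functor $p$ is a localisation and is surjective on arrows.
\end{lemma}

\begin{proof}
The projection $\Th\to\Set$ is a cartesian fibration with transition functors $v^*$. The projection $\Fl\to\Set$ is also a cartesian fibration. The cartesian lift of $v:S'\to S$ at $(S,\cD,h)$ is the inclusion of the full sub-$\cP$-category of $\cD$ generated by $hv$. So the cartesian arrows of $\Fl$ are those that are equivalences on hom-objects.

The functor $\Syn(S',v^*M)\to\Syn(S,M)$ is an isomorphism on hom-presheaves, so $p$ preserves cartesian arrows. By Corollary~\ref{cor:enriched}(2) and~\eqref{eq:syn}, the restriction of $p$ to the fibre over $S$ is $|{-}|:\Alg_S(\Psh)\to\Alg_S(\cP)$. Facts~\ref{fact:rigid} and~\ref{fact:fib} now show that $p$ is a localisation.

An arrow of $\Fl$ over $v$ amounts to a map $N'\to v^*N$ of algebras in $\cP$. Present $N$ by a fibrant $M$, and $N'$ by a cofibrant $M'$. Then $v^*M$ is fibrant, so the map is represented by some $M'\to v^*M$. This is the required translation.
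\end{proof}

\begin{lemma}\label{lem:q}
The functor $q$ is a localisation and is surjective on arrows.
\end{lemma}

\begin{proof}
A lift of $\cD^0\to\dots\to\cD^k$ is a diagram of sets $S_\bullet:[k]\to\Set$ together with a map $S_\bullet\to\Ob\cD^\bullet$ that generates at every index. Lifts exist: take
\[
S_\bullet=\coprod_{j=0}^k\ \coprod_{\pi_0\Ob\cD^j}[k](j,-),
\]
mapped to $\Ob\cD^\bullet$ by choosing a point in each component. Lifts also have binary coproducts, given by disjoint union. A non-empty $\infty$-category with binary coproducts is weakly contractible, by the natural arrows $x\to x\sqcup x_0\leftarrow x_0$. So Fact~\ref{fact:lifts} applies. The existence of lifts for $k=1$ is surjectivity on arrows.
\end{proof}

Call a translation a \emph{weak equivalence} if $\cT$ inverts it, and call an arrow of $\Str(\Psh)$ a weak equivalence if $\ell|{-}|$ inverts it. Explicitly, $\gamma$ must invert the maps of hom-presheaves, and the induced $\V$-functor must be essentially surjective. We write $W$ for either class.

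\begin{thm}[Correspondence]\label{thm:main}
For every base $\V$, the functors $\Syn$ and $\ell|{-}|$ induce equivalences of $\infty$-categories
\[
\Th[W^{-1}]\ \simeq\ \Str(\Psh)[W^{-1}]\ \simeq\ \CC_\V .
\]
Every CC-functor is equivalent to one induced by a translation. Every cartesian closed $\V$-category is equivalent to $\cT(T)$ for a theory $T$ built from an empty signature by a chain of cellular extensions. In particular, all this holds for cartesian closed $(m,n)$-categories whenever $1\le n\le m\le\infty$.
\end{thm}

\begin{proof}
Suppose that $f$ and $g$ are composable localisations and $f$ is surjective on arrows. Then $gf$ is a localisation. Indeed, a functor that inverts the arrows inverted by $gf$ factors uniquely through $f$. The factor inverts every arrow inverted by $g$, since each such arrow is equivalent to the image of an arrow inverted by $gf$.

The reflection $\ell$ is a localisation. So Lemmas~\ref{lem:p} and~\ref{lem:q} show that $\cT=\ell qp$ is a localisation and is surjective on arrows.

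For $\mathbb C\in\Str(\Psh)$, let $\Lang\mathbb C$ be the theory whose base types are the objects of $\mathbb C$ and whose algebra is $A\mapsto\mathbb C(1,\sem A)$. Interpretation of terms is a natural strict functor $\epsilon:\Syn\Lang\mathbb C\to\mathbb C$. It is surjective on objects and an isomorphism on hom-presheaves, so it lies in $W$. Regarding base types as objects gives a natural translation $\eta:T\to\Lang\Syn T$ with $\epsilon\circ\Syn\eta=\id$. By two-out-of-three, $\eta$ lies in $W$ and $\Lang$ preserves $W$. Hence $\Syn$ and $\Lang$ become inverse after localisation.

Finally, let $(S,M)$ be any theory. Apply the small object argument to the free maps, at all types, on a generating set of monomorphisms of $\Psh$. This gives a chain of cellular extensions with colimit $T$, and a map $M_T\to M$ whose components have the right lifting property against all monomorphisms. These components are inverted by $\gamma$, so $\cT(T)\simeq\cT(S,M)$ by~\eqref{eq:syn}.
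\end{proof}

Theorems~\ref{thm:free} and~\ref{thm:main} are the two halves of Lambek's theorem, now in every dimension.

\section{A strict type theory for cartesian closed bicategories}\label{sec:bicat}

We return to the base of Example~\ref{ex:bicat}. Here vertical composition can be made strict as well, so that $\Psh$ may be replaced by $\Cat$.

\begin{defn}
A \emph{presentation} $P$ is given in four stages $P_0\subseteq P_1\subseteq P_2\subseteq P_3=P$. These specify in turn
\begin{enumerate}
\item[0.] a set $S$ of base types,
\item[1.] typed constants,
\item[2.] rewrite constants $\sigma:t\Rightarrow t'$ between arbitrary closed terms of the same type, and
\item[3.] equations between arbitrary parallel rewrites generated by the earlier data.
\end{enumerate}
Rewrites between open terms are included by $\lambda$-abstraction.
\end{defn}

Presentations without equations correspond to the 2-signatures of Hirschowitz~\cite{Hir}. A 2-multigraph is the further special case in which each $t$ and $t'$ is a constant.

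\begin{constr}
Build $M_P\in\Alg_S(\Cat)$ from the initial algebra by three pushouts. They are taken along the free maps on coproducts of copies of the functors
\begin{equation}\label{eq:cells}
\emptyset\to[0],\qquad\{0,1\}\to[1],\qquad(0\rightrightarrows1)\to[1],
\end{equation}
with one copy for each constant, rewrite constant and equation respectively. Let $\F(P)$ be the strict cartesian closed 2-category whose objects are the types and whose hom-categories are $M_P(B^A)$. Its 1-cells are the STLC terms modulo $\beta\eta$.
\end{constr}

\begin{thm}\label{thm:bicat}\leavevmode
\begin{enumerate}
\item Inverting the biequivalences in the category of strict cartesian closed 2-categories and strict functors yields the $\infty$-category of cartesian closed bicategories and cartesian closed pseudofunctors.
\item The 2-category $\F(P)$ is free on $P$ among all cartesian closed bicategories $\mathcal B$. Precisely, $\Map(\F(P_0),\mathcal B)\simeq(\Ob\mathcal B)^S$, and the homotopy fibre of
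\[
\Map(\F(P_i),\mathcal B)\to\Map(\F(P_{i-1}),\mathcal B)
\]
over $F$ is as follows:
\begin{itemize}
\item for $i=1$, the groupoid of choices of a 1-cell $1\to FA$ for each constant $c:A$;
\item for $i=2$, the set of choices of a 2-cell $Ft\Rightarrow Ft'$ for each $\sigma:t\Rightarrow t'$;
\item for $i=3$, contractible if $F$ satisfies the equations, and empty otherwise.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Let $I_k$ be the codiscrete groupoid on $\{0,\dots,k\}$. Rezk's classifying diagram $N:\Cat\to\Psh$ is given by $(NC)([j],[k])=\Cat([j]\times I_k,C)$. It is fully faithful, and $NC$ is a fibrant presentation of $C\in\V$~\cite{Rezk01}.

The left adjoint $\tau$ of $N$ sends an external product of two simplicial sets to the fundamental category of the first times the fundamental groupoid of the second. So $\tau$ preserves finite products of representables. It therefore preserves all finite products, since $\Psh$ and $\Cat$ are cartesian closed. The simplicial set of maps $X\to NC$ is thus $[k]\mapsto\Cat(\tau X\times I_k,C)$. As $\tau$ inverts the unit $X\to N\tau X$, so does $\gamma$.

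Apply $\tau$ and $N$ to hom-objects. This gives functors between $\Str(\Psh)$ and the category of strict cartesian closed 2-categories, with $\tau N\cong\id$ and a natural weak equivalence $\id\to N\tau$. Claim (1) follows from Theorem~\ref{thm:main}.

For (2), the claim about $P_0$ is Theorem~\ref{thm:free}(1). Each functor in~\eqref{eq:cells} is the image under $\tau$ of an inclusion $K\subseteq K'$ of presheaves on $\A=\Delta$. For the third, take $K'$ to be a triangle with its first edge collapsed, and $K$ its boundary. The attaching maps of stage $i$ transpose to maps from the presheaves $K$ to $NM_{P_{i-1}}$. They define a cellular extension $T'$ of the theory $NM_{P_{i-1}}$.

The adjunction $\tau\dashv N$ lifts to algebras, where $\tau$ preserves pushouts and free algebras. So $\tau M_{T'}\cong M_{P_i}$, and the unit $M_{T'}\to NM_{P_i}$ is a weak equivalence under $NM_{P_{i-1}}$. By Theorem~\ref{thm:free}(2), the fibre over $F$ is a product of spaces of extensions along the functors~\eqref{eq:cells}, with values in the categories $\mathcal B(1,FA)$. These are the spaces listed.
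\end{proof}

\subsection{Equality of rewrites}

For the signatures of~\cite{FS19}, the free cartesian closed bicategory can be described completely.

\begin{cor}
Let $\mathcal G$ be a 2-multigraph. Each hom-category of $\F(\mathcal G)$ is a disjoint union of finite products of free categories. A 2-cell is a skeleton together with a path in $\mathcal G$ for each occurrence of a constant. If $\mathcal G$ is finite, equality of 2-cells is decidable.
\end{cor}

\begin{proof}
With $\Sigma$ as in Example~\ref{ex:graph}, we have $M_{\mathcal G}\cong\tau\Fr\Sigma$. Apply $\tau$ to the isomorphism in the proof of Corollary~\ref{cor:nf}. The skeleton and paths of a given rewrite are computed recursively: treat paths as constants and normalise, and at a vertical composite concatenate the corresponding paths.
\end{proof}

When $\mathcal G$ is a 2-graph, Saville's freeness result~\cite{Sav} makes the syntactic model of $\Lps(\mathcal G)$ biequivalent to $\F(\mathcal G)$. So the corollary also describes the hom-categories of that model, up to equivalence.

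Decidability fails for presentations with equations, since these can encode the word problem of a monoid~\cite{Coh}. We end by showing that it already fails without equations.

\begin{propn}
There is a finite presentation $P$ with no equations such that equality of 2-cells in the free cartesian closed bicategory $\F(P)$ is undecidable.
\end{propn}

\begin{proof}
Take a finite monoid presentation of a group $G$ with undecidable word problem~\cite{Boone}. Let $P$ have base types $V,X,Y$ and constants
\[
e:V,\qquad b:X,\qquad z:Y,\qquad f:Y^{X\times V},\qquad g:X^{Y\times Y},
\]
together with a constant of type $V^V$ for each generator of $G$. A word $w$ then gives a term $w(x):V$. The rewrite constants are $w_1(x)\Rightarrow w_2(x)$ and $w_2(x)\Rightarrow w_1(x)$ for each relation $w_1=w_2$, together with
\[
\sigma:b\Rightarrow b,\qquad\rho_x:f(x,e)\Rightarrow z,\qquad\delta_y:g(y,y)\Rightarrow b.
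\]
For a word $w$, put $t=f(b,w(e))$ and $\alpha=f(\sigma,w(e)):t\Rightarrow t$. Writing $\bullet$ for vertical composition, we claim that $\delta_t\bullet g(t,\alpha)=\delta_t$ if and only if $w=1$ in $G$.

Suppose that $w=1$. Then there is a rewrite $\xi:w(e)\Rightarrow e$. Put $\theta=\rho_b\bullet f(b,\xi):t\Rightarrow z$. Interchange and naturality of $\rho$ give $\theta\bullet\alpha=\theta$. Naturality of $\delta$ gives $\delta_t=\delta_z\bullet g(\theta,\theta)$. Hence
\[
\delta_t\bullet g(t,\alpha)=\delta_z\bullet g(\theta,\theta\bullet\alpha)=\delta_t .
\]

For the converse, interpret $P$ in $\Cat$. Let $V$ be the discrete category $G$, with $e$ the unit and the generators acting by multiplication. Let $X$ be the one-object groupoid $B\mathbb Z$, with $\sigma=1\in\mathbb Z$, and let $Y=B\mathbb Z\sqcup\{z\}$. Let $f(-,x)$ be constant at $z$ when $x$ is the unit of $G$, and the inclusion of $B\mathbb Z$ otherwise. Let $g$ be $(i,j)\mapsto j-i$ on the arrows of $B\mathbb Z\times B\mathbb Z$, and constant elsewhere. All rewrite constants other than $\sigma$ can then be interpreted as identities. If $w\ne1$, the two 2-cells denote $1$ and $0$ in $\mathbb Z$, so they differ.
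\end{proof}

\end{document}
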